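# On the Floquet solutions of periodic equations with an irrational delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $x'(t)=\beta(t)\,x(t-\tau)$, where $\beta$ is real and $1$-periodic and $\tau$ is irrational. Let $\beta=b-c$, where $b$ is any function of bounded variation. We prove that, for almost every real $c$, no nontrivial solution decays faster than all exponentials and the Floquet solutions are complete, however many times $\beta$ changes sign. Under a mild arithmetic condition on $\tau$, we also find the asymptotics of the number of Floquet multipliers. Exceptional values of $c$ do occur: for every irrational $\tau$, we construct a smooth coefficient with countably many zeros for which there is only one multiplier.

## 1. Introduction: definitions and main results

The subject of this paper is the equation
$$x'(t)=\beta(t)\,x(t-\tau).\tag{1.1}$$
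Here $\tau>0$ is fixed, and $\beta$ is bounded and $1$-periodic. An additional term $a(t)x(t)$ with periodic $a$ can be removed by the substitution $x\mapsto x\exp\int a$.

For an ordinary differential equation with periodic coefficients, every solution is a combination of Floquet solutions. For (1.1), this can fail even approximately, and there can be solutions decaying faster than all exponentials. Deciding when this happens is a basic problem of Floquet theory for delay equations; see [HV, Ch. 8] and [KV].

For integer $\tau$, the answer is classical. If $\beta$ is continuous with isolated zeros, then the Floquet solutions are complete exactly when $\beta$ does not change sign [HV, Ch. 8]. The analysis rests on a reduction to ordinary differential equations, which is unavailable for irrational $\tau$; see the recent discussion in [LW]. For arbitrary $\tau$ and a coefficient of constant sign, the multipliers were studied by oscillation and positivity methods in [MS] and [MN]. To our knowledge, the problem has remained open for sign-changing coefficients and irrational delays. We solve it for typical coefficients, and the answer is opposite to the one for integer delays.

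### 1.1. Notation and conventions

**1.** The number $\tau$ is irrational, and $q_1,q_2,\dots$ are the denominators of its convergents.

**2.** We identify $1$-periodic functions with functions on $\mathbb T=\mathbb R/\mathbb Z$. The norm in $L^2(\mathbb T)$ is $\|\cdot\|$, and $\hat f(j)$ are the coefficients of $f$ in the basis $e_j=e^{2\pi ijt}$. By $\operatorname{Var}f$ we mean the total variation of the distributional derivative $df$ on $\mathbb T$.

**3.** Except in Section 6, $\beta=b-c$, where $b$ is a real function on $\mathbb T$ with $\operatorname{Var}b<\infty$, and $c$ is a parameter. We put
$$L(c)=\int_0^1\log|b(t)-c|\,dt.$$

### 1.2. Floquet solutions and small solutions

A *solution* of (1.1) is a function on $[-\tau,\infty)$ that is bounded and measurable on $[-\tau,0]$, is locally absolutely continuous on $[0,\infty)$, and satisfies (1.1) for almost all $t>0$. It is *small* if $e^{kt}x(t)\to0$ as $t\to\infty$ for every $k$. It is *trivial* if it vanishes almost everywhere.

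The *monodromy operator* $U$ acts in $C[-\tau,0]$ and takes $x|_{[-\tau,0]}$ to $x(\cdot+1)|_{[-\tau,0]}$. A power of $U$ is compact. The nonzero eigenvalues of $U$ are the *Floquet multipliers*. The root vectors for a multiplier $e^\lambda$ are the restrictions to $[-\tau,0]$ of the *Floquet solutions*, that is, of the solutions
$$e^{\lambda t}\sum_{k=0}^m t^kp_k(t),\qquad p_k(t+1)=p_k(t).\tag{1.2}$$
The Floquet solutions are *complete* if these restrictions span a dense subspace of $C[-\tau,0]$.

### 1.3. Completeness

Our main result is

**Theorem 1.1.** *Let $\tau>0$ be irrational, and let $b$ be a real $1$-periodic function of bounded variation. For almost every $c\in\mathbb R$, equation (1.1) with $\beta=b-c$ has no nontrivial small solutions, and its Floquet solutions are complete.*

For example, let $\beta=\sin2\pi t-c$ with $|c|<1$. If $\tau=1$, completeness fails for all these $c$. If $\tau$ is any irrational number, it holds for almost all of them.

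### 1.4. The number of multipliers

Let $N(R)$ be the number of multipliers of modulus at least $e^{-R}$, counted with algebraic multiplicity.

**Theorem 1.2.** *In the setting of Theorem 1.1, assume that $q_{n+1}\le\exp(q_n^{1/4})$ for all large $n$. Then, for almost every $c\in\mathbb R$,*
$$N(R)=\frac\tau\pi\,e^{L(c)}\,e^{\tau R}\,(1+o(1)),\qquad R\to\infty.$$

Thus the multipliers are as numerous as for the constant coefficient equal to the geometric mean of $|\beta|$. The hypothesis holds for all Diophantine $\tau$.

### 1.5. Exceptional coefficients

In neither theorem can "almost every" be replaced by "every", even for smooth coefficients that are nonzero almost everywhere.

**Theorem 1.3.** *For every irrational $\tau>0$, there is a real $\beta\in C^\infty(\mathbb T)$ whose zeros accumulate at only one point, and for which $1$ is the only multiplier of (1.1) and is simple. The initial data of the small solutions form a closed hyperplane in $C[-\tau,0]$.*

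Our results do not decide the case of a prescribed sign-changing coefficient. In particular, we do not know whether nontrivial small solutions can exist when $\tau$ is irrational and $\beta$ is continuous with finitely many zeros per period.

### 1.6. Plan of the paper

In Section 2, we construct an entire periodic determinant whose zeros give the multipliers. In Section 3, we bound it from above and show that a large resolvent forces it to be much smaller than this bound.

In Section 4, we prove that the bound is nearly attained for almost all $c$, and we deduce Theorem 1.2. Here we use subharmonicity in a parameter. This idea is familiar from Herman's bound for Lyapunov exponents [H] and from Christiansen's work on resonances of generic potentials [C].

In Section 5, we show that a nontrivial small solution makes the resolvent large, which gives Theorem 1.1. The link between the two is the Floquet transform, as in [K]. Section 6 contains the proof of Theorem 1.3.

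## 2. The characteristic determinant

In this section, $c$ is complex. Shifting $c$, we assume through Section 5 that $\hat b(0)=0$.

### 2.1. Regularized determinants

Let $P_n$ be the projection onto the span of $e_j$, $|j|\le n$. Consider the Hilbert–Schmidt operators $A$ for which $\operatorname{Tr}A=\lim\operatorname{tr}P_nAP_n$ exists. For them, put
$$\operatorname{Det}(I+A)=\lim_{n\to\infty}\det(I+P_nAP_n)={\det}_2(I+A)\,e^{\operatorname{Tr}A}.$$
We use the standard properties of $\det_2$; see [S, Ch. 9]. It is continuous in the Hilbert–Schmidt norm. It equals $\prod(1+a)e^{-a}$, the product being taken over the eigenvalues of $A$. It satisfies
$${\det}_2\big((I+A)(I+B)\big)={\det}_2(I+A)\,{\det}_2(I+B)\,e^{-\operatorname{tr}AB}.$$
Hence $\operatorname{Det}$ is multiplicative.

### 2.2. The function $D$

Let $\partial=d/dt$, $(Sf)(t)=f(t-\tau)$ and $\lambda_j=\lambda+2\pi ij$. The substitution $x=e^{\lambda t}p$, with $p$ periodic, turns (1.1) into
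$$H(\lambda)p=0,\qquad H(\lambda)=\partial+\lambda-e^{-\lambda\tau}\beta S.$$
For $\lambda\notin2\pi i\mathbb Z$, put $G=(\partial+\lambda)^{-1}$. This is the convolution with $\Gamma(t)=e^{-\lambda\{t\}}/(1-e^{-\lambda})$, where $\{t\}$ is the fractional part of $t$. Then $GH=I-K$, where $K=e^{-\lambda\tau}G\beta S$ is a Hilbert–Schmidt operator. Summing the Fourier series of $\Gamma$ at $-\tau$, we get
$$\operatorname{Tr}K=\hat\beta(0)\,e^{-\lambda\tau}\,\Gamma(-\tau)=\hat\beta(0)\,\frac{e^{-\lambda\lceil\tau\rceil}}{1-e^{-\lambda}}.\tag{2.1}$$
Define
$$D(\lambda,c)=(1-e^{-\lambda})\operatorname{Det}(I-K).$$

**Lemma 2.1.** *The function $D$ is entire in $(\lambda,c)$ and $2\pi i$-periodic in $\lambda$. If $\lambda_*\notin2\pi i\mathbb Z$, the order of vanishing of $D(\cdot,c)$ at $\lambda_*$ equals the algebraic multiplicity of $e^{\lambda_*}$ as a multiplier.*

*Proof.* The functions $(1-e^{-\lambda})\det(I-P_nKP_n)$ are entire, since the factor $1/\lambda_j$ occurs in one row only. They converge locally uniformly for $\lambda\notin2\pi i\mathbb Z$, and hence everywhere by the maximum principle. Periodicity follows from (2.1) and the identity $K(\lambda+2\pi i)=e_{-1}K(\lambda)e_1$.

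By the multiplicity theory for analytic Fredholm families [GS], the order of vanishing is the dimension of the space of principal parts $p(\lambda)$ at $\lambda_*$ for which $H(\lambda)p(\lambda)$ is regular. The map $p\mapsto\operatorname{Res}_{\lambda_*}e^{\lambda t}p(\lambda)$ is a bijection of this space onto the space of solutions (1.2) with exponent $\lambda_*$. ∎

### 2.3. Change of the unknown function

Let $g$ be a complex trigonometric polynomial. Then
$$\tilde H:=e^{-g}He^{g}=\partial+\lambda+g'-e^{-\lambda\tau}\tilde\beta S,\qquad \tilde\beta(t)=\beta(t)\,e^{g(t-\tau)-g(t)}.\tag{2.2}$$

**Lemma 2.2.** *One has $\operatorname{Det}(G\tilde H)=\operatorname{Det}(GH)$.*

*Proof.* We have $G\tilde H=(I+Gg')(I-e^{-g}Ke^g)$. The operator $Gg'$ has zero diagonal. It has no nonzero eigenvalues, because $\partial+\lambda+sg'$ is similar to $\partial+\lambda$ for every $s\in\mathbb C$. So $\operatorname{Det}(I+Gg')=1$.

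Since $\det_2$ is invariant under similarity, it remains to check that $\operatorname{Tr}(e^{-g}Ke^g)=\operatorname{Tr}K$. The left side exists by the factorization, and so it can be computed by Cesàro summation. The operator $e^{-g}Ke^g$ has the bounded kernel
$$e^{-\lambda\tau}e^{g(s)-g(t)}\,\Gamma(t-s-\tau)\,\beta(s+\tau),$$
which is continuous in $t$ at $t=s$. By Fejér's theorem, the Cesàro limit is the integral of this kernel over the diagonal. That integral equals (2.1). ∎

## 3. An upper bound for the determinant

We first choose $g$ so that $\tilde\beta$ is almost constant in $L^2$. Then we apply Hadamard's inequality to the matrix of $\tilde H$.

A *scale* is a pair $(q,\Lambda)$, where $q$ is one of the $q_n$ and $q^3\le\Lambda\le\exp(3q^{1/4})$. We always take $q$ sufficiently large, and we put
$$\ell=\log\Lambda,\qquad E=\Lambda\,\ell^5/q^2.$$
The number $E$ will be the size of our errors. Constants $C$ do not depend on the scale.

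We call an integer $m$ *resonant* if $\operatorname{dist}(m\tau,\mathbb Z)<1/(4q)$. Since $\operatorname{dist}(m\tau,\mathbb Z)>1/(2q)$ for $0<|m|<q$, distinct resonant integers differ by at least $q$.

### 3.1. Regular values of the parameter

Let $\nu(y)=\operatorname{Var}\mathbf 1_{\{b>y\}}$. By the coarea formula, $\int\nu\,dy=\operatorname{Var}b$, and $\operatorname{Var}(F\circ b)\le\int|F'|\,\nu\,dy$ for Lipschitz $F$. Define a finite measure on $\mathbb R$ by
$$\sigma(A)=|b^{-1}(A)|+\int_A\nu\,dy.$$
For $M\ge\sigma(\mathbb R)$, call $c\in\mathbb C$ *$M$-regular* if $\sigma\{y:|y-c|\le r\}\le Mr$ for all $r>0$. By the Hardy–Littlewood maximal inequality, almost every real $c$ is $M$-regular for some $M$.

Let $c$ be $M$-regular and $0<\delta\le1/2$. Put $f_\delta=\log\max(|\beta|,\delta)$ and $\theta=\arg\beta$. For nonreal $c$ we use a continuous branch of $\arg(y-c)$, and for real $c$ we put $\theta=\pi\mathbf 1_{\{b<c\}}$. Then
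$$0\le\int_0^1 f_\delta\,dt-L(c)\le M\delta,\qquad \operatorname{Var}f_\delta\le C\log\frac1\delta,\qquad \operatorname{Var}\theta\le C,\tag{3.1}$$
where $C$ depends only on $M$.

Indeed, the first difference equals $\int_0^\delta|\{|\beta|<r\}|\,dr/r$. The second bound follows by integrating $|y-c|^{-1}\,d\sigma$ over $|y-c|>\delta$. For nonreal $c$, the third follows by integrating $|\operatorname{Im}c|\,|y-c|^{-2}\,d\sigma$. For real $c$, we have $\beta\ne0$ almost everywhere, and lower semicontinuity of the variation gives $\nu(c)\le\liminf_{y\to c}\nu(y)\le M$.

The first estimate in (3.1) also shows that $L$ is continuous on the set of $M$-regular points and bounded on its bounded subsets.

### 3.2. An approximate homological equation

**Lemma 3.1.** *For every scale and every $M$-regular $c$, there is a trigonometric polynomial $g$ such that the function $\tilde\beta$ from (2.2) and its mean value $\kappa$ satisfy*
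$$\|g\|_\infty\le Cq\ell^2,\qquad \|g'\|\le Cq^2\ell,\qquad \|\tilde\beta-\kappa\|\le Ce^{L(c)}\frac{\ell^2}q,\qquad |\kappa|=e^{L(c)}\Big(1+O\Big(\frac{\ell^4}{q^2}\Big)\Big).$$
*The constants depend only on $M$.*

*Proof.* We use the Selberg–Vaaler majorants [V]. For a real $f$ of bounded variation and an integer $n\ge1$, there is a real trigonometric polynomial $\varphi$ of degree at most $n$ such that $\varphi\ge f$ almost everywhere and $\int_0^1(\varphi-f)\le\operatorname{Var}f/n$.

Take $n=q^2$ and $\delta=q^{-2}$. Let $\varphi_1$ and $\varphi_2$ be such majorants of $f_\delta$ and $\theta$, and put $\varphi=\varphi_1+i\varphi_2$. By (3.1),
$$\operatorname{Re}\hat\varphi(0)=L(c)+O(\ell/q^2),\qquad |\hat\varphi(m)|\le C\ell/|m|\quad(m\neq0).$$
Write $\beta=e^\varphi(1+\gamma)$. Since $\varphi_1\ge\log|\beta|$,
$$|\gamma|\le\min\{2,\ (\varphi_1-\log|\beta|)+(\varphi_2-\theta)\}.$$
Hence $\|\gamma\|^2\le2\|\gamma\|_{L^1}\le C\ell/q^2$.

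Split $\varphi-\hat\varphi(0)=\varphi_{\rm r}+\varphi_{\rm n}$ into its resonant and nonresonant harmonics. The separation of the resonant integers gives $\|\varphi_{\rm r}\|_\infty\le C\ell^2/q$.

Let $g$ be the solution of $g(t)-g(t-\tau)=\varphi_{\rm n}(t)$ with zero mean. For nonresonant $m$, we have $|1-e^{-2\pi im\tau}|\ge1/q$. So $|\hat g(m)|\le Cq\ell/|m|$, and $\hat g(m)=0$ for $|m|>q^2$. This gives the first two estimates. The other two follow from
$$\tilde\beta=e^{\hat\varphi(0)}e^{\varphi_{\rm r}}(1+\gamma),\qquad \int_0^1e^{\varphi_{\rm r}}dt=1+O(\|\varphi_{\rm r}\|_\infty^2).\qquad∎$$

### 3.3. The model product

**Lemma 3.2.** *Let $r=|z|$ be large, $1\le|\operatorname{Re}\lambda|\le C\log r$, and $\varepsilon\ge1$. Put $z_j=ze^{-2\pi ij\tau}$. For all sufficiently large $n$,*
$$\sum_{|j|\le n}\log\frac{(|\lambda_j-z_j|^2+\varepsilon^2)^{1/2}}{|\lambda_j|}=\frac r\pi+O\Big(\Big(q+\frac{\varepsilon^2}r\Big)\log r+\frac r{q^2}\Big).$$

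*Proof.* **1.** Put
$$s_j=|\lambda_j|,\qquad d_j^\pm=\big((s_j\pm r)^2+\varepsilon^2\big)^{1/2},\qquad Q_j=\frac{d_j^++d_j^-}2,\qquad \rho_j=\frac{d_j^+-d_j^-}{d_j^++d_j^-}.$$
Then $Q_j^2\rho_j=s_jr$ and $Q_j^2(1+\rho_j^2)=s_j^2+r^2+\varepsilon^2$. Therefore
$$(|\lambda_j-z_j|^2+\varepsilon^2)^{1/2}=Q_j\,|1-\zeta_je^{-2\pi ij\tau}|,\qquad \zeta_j=\rho_j\,\frac zr\,\frac{s_j}{\lambda_j}.\tag{3.2}$$
There are $O(r)$ indices with $s_j\le r/2$. Each unit interval to the right of $r/2$ contains $O(1)$ of the numbers $s_j$.

**2.** Consider the factors $Q_j$. We have
$$0\le Q_j-\max(s_j,r)\le\frac{\varepsilon^2}{1+|s_j-r|}.$$
So $\sum\log\big(Q_j/\max(s_j,r)\big)=O(\varepsilon^2r^{-1}\log r)$. Comparison with an integral gives
$$\sum_j\log^+\frac r{s_j}=\frac1{2\pi}\int_{\mathbb R}\log^+\frac r{|\operatorname{Re}\lambda+i\xi|}\,d\xi+O(\log r)=\frac r\pi+O(\log r).$$

**3.** The remaining factors in (3.2) contribute
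$$-\operatorname{Re}\sum_{m\ge1}\frac1m\sum_{|j|\le n}\zeta_j^m\,e^{-2\pi ijm\tau}.\tag{3.3}$$
Note that $\rho_j\le\min(s_j/r,\,r/s_j)$. Also, $1-\rho_j\ge d_j^-/d_j^+\ge1/(1+2r)$. Put $\rho=1-1/(1+2r)$, so that $\rho_j\le\rho$ and $\sum\rho^m/m=\log(1+2r)$.

For resonant $m$, we bound the inner sum in (3.3) by $\sum_j\rho_j^m\le C(\rho^m+r/m)$. By the separation of the resonant integers, these $m$ contribute $O(\log r+r/q^2)$.

**4.** The identity $\rho_j+1/\rho_j=(s_j^2+r^2+\varepsilon^2)/(s_jr)$ shows that the sequence $\rho_j$ has at most four intervals of monotonicity. Put $\alpha_j=|\arg(\lambda_{j+1}/\lambda_j)|$. For nonresonant $m$, summation by parts bounds the inner sum in (3.3) by
$$Cq\Big(\rho^m+m\sum_j\rho_j^m\alpha_j\Big).$$
These $m$ therefore contribute at most $Cq\big(\log r+\sum_j\alpha_j/(1-\rho_j)\big)$.

In the last sum, the terms with $s_j\le r/2$ give at most $2\sum\alpha_j\le2\pi$. Over the other indices, $\sum\alpha_j\le Cr^{-1}\log r$, and so they give $O(\log r)$. ∎

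### 3.4. The estimate

For a given scale, put
$$R(c)=\frac{\ell-L(c)}\tau.$$
Thus $|e^{-\lambda\tau}|\,e^{L(c)}=\Lambda$ on the line $\operatorname{Re}\lambda=-R(c)$.

**Proposition 3.3.** *Let $c$ be $M$-regular, $1\le|R(c)|\le2\ell/\tau$, and $\operatorname{Re}\lambda=-R(c)$. If $p$ is absolutely continuous on $\mathbb T$ and $\|H(\lambda)p\|\le1$, then*
$$|D(\lambda,c)|\,(1+\|p\|)\le\exp(\Lambda/\pi+CE).$$
*The constant $C$ depends only on $M$ and $\tau$.*

*Proof.* Take $g$ from Lemma 3.1. In the basis $e_j$, the diagonal entries of $\tilde H$ are $\lambda_j-z_j$, where $z=\kappa e^{-\lambda\tau}$ and $|z|=\Lambda+O(E)$. The off-diagonal part of each row has Euclidean norm at most
$$\|g'\|+|e^{-\lambda\tau}|\,\|\tilde\beta-\kappa\|\le\varepsilon:=C\Lambda\ell^2/q.$$
So the $j$-th row has norm at most $a_j=(|\lambda_j-z_j|^2+\varepsilon^2)^{1/2}$. Since $a_j^2\ge(|\lambda_j|-|z|)^2+1$, we have $\sum a_j^{-2}\le C$.

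Put $v=e^{-\|g\|_\infty}e^{-g}p$ and $F=\tilde Hv$, so that $\|F\|\le1$. Choose a unit vector $w$ with $\langle v,w\rangle=\|v\|$. Then
$$G\big(\tilde H+\langle\cdot,w\rangle F\big)=G\tilde H\,\big(I+\langle\cdot,w\rangle v\big).$$
By Lemma 2.2, the determinant of the right side is $\operatorname{Det}(GH)\,(1+\|v\|)$. By Hadamard's inequality, the determinant of the $n$-th truncation of the left side has modulus at most
$$\prod_{|j|\le n}\frac{a_j+|\hat F(j)|}{|\lambda_j|}\le\exp\Big(\sum_j\frac{|\hat F(j)|}{a_j}\Big)\prod_{|j|\le n}\frac{a_j}{|\lambda_j|}.$$
The first factor is bounded by the Cauchy–Schwarz inequality. By Lemma 3.2, the second is at most $\exp(\Lambda/\pi+CE)$. Finally, $\|p\|\le e^{2\|g\|_\infty}\|v\|\le e^{CE}\|v\|$, and $|1-e^{-\lambda}|\le\Lambda^C$. ∎

## 4. A lower bound for the determinant

In this section, we show that the bound of Proposition 3.3 with $p=0$ is nearly attained on average. Put
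$$J(R,c)=\frac1{2\pi}\int_0^{2\pi}\log|D(-R+i\xi,c)|\,d\xi,\qquad u_\Lambda(c)=J(R(c),c)-\frac\Lambda\pi.$$

The function $u_\Lambda$ is upper semicontinuous on the set of $M$-regular points, because $L$ is continuous there. It is subharmonic outside the segment $[\inf b,\sup b]$. Indeed, there $L$ is locally the real part of a holomorphic function $\mathcal L$. By periodicity, $J(R(c),c)$ is then the mean over $\xi$ of the subharmonic functions $\log|D((\mathcal L(c)-\ell)/\tau+i\xi,\,c)|$.

### 4.1. Large values of the parameter

**Lemma 4.1.** *For every scale, there is a point $c$ with $|c|=\Lambda^2$ and $u_\Lambda(c)\ge-CE$.*

*Proof.* Let $c=\Lambda^2e^{i\alpha}$, so that $L(c)=2\ell+O(\Lambda^{-2})$. For $\lambda=-R(c)+i\xi$, put $z=-ce^{-\lambda\tau}$. Then $|z|=\Lambda+O(1/\Lambda)$ and
$$\lambda-z=(\ell/\tau+i\xi)+\Lambda e^{i(\alpha-\xi\tau)}+O(1/\Lambda).$$
The two main terms have equal moduli at two points $\xi=\pm\xi_0$. Any two closed half-circles intersect, so we can choose $\alpha$ for which the angle between these terms is at most $\pi/2$ at both points.

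Within distance $\pi/(8\tau)$ of $\pm\xi_0$, the angle stays below $3\pi/4$. Elsewhere, the moduli differ by at least $\pi/(16\tau)$. Thus $|\lambda-z|\ge1/C$ on the whole line. Together with $|\lambda_j-z_j|\ge\big||\lambda_j|-|z|\big|$, this gives
$$\sum_j|\lambda_j-z_j|^{-2}\le C.\tag{4.1}$$

The operator $H_0=\partial+\lambda+ce^{-\lambda\tau}S$ is diagonal with entries $\lambda_j-z_j$, and
$$GH=GH_0\,\big(I-e^{-\lambda\tau}H_0^{-1}bS\big).$$
The operator $e^{-\lambda\tau}H_0^{-1}bS$ has zero diagonal, and its Hilbert–Schmidt norm is $O(1/\Lambda)$ by (4.1). So the second factor has determinant $1+o(1)$. By (4.1) and Lemma 3.2 with $\varepsilon=1$,
$$\log|\operatorname{Det}(GH_0)|\ge\Lambda/\pi-CE.$$
Since $|1-e^{-\lambda}|\ge1/2$, the lemma follows. ∎

### 4.2. Real values of the parameter

**Proposition 4.2.** *Consider a sequence of scales with $\Lambda_k\to\infty$, and let $\ell_k$ and $E_k$ be the corresponding values of $\ell$ and $E$. Let $T_k>0$ satisfy $\sum\ell_kE_k/T_k<\infty$. Then, for almost every real $c$, one has $u_{\Lambda_k}(c)\ge-T_k$ for all large $k$.*

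*Proof.* **1.** Suppose the contrary. Then, for some $M$, there is a compact set $A\subset\mathbb R$ of positive measure, consisting of $M$-regular points, such that every point of $A$ lies in infinitely many of the sets
$$A_k=\{c\in A:\ u_{\Lambda_k}(c)<-T_k\}.$$

Choose $B\ge1+\sup|b|$ with $A\subset[-B,B]$. The points $\pm B$ are $M$-regular. Following the construction of Lusin and Privalov, put
$$\Omega=\mathbb C\setminus\big\{c:\ |\operatorname{Re}c|\le B,\ \ |\operatorname{Im}c|\le\operatorname{dist}(\operatorname{Re}c,\ A\cup\{\pm B\})\big\}.$$
The removed set contains $[-B,B]$ and lies in the disc $|c|\le B$.

All points of $\overline\Omega$ are $2M$-regular. For $|\operatorname{Re}c|\ge B$, this holds because $\operatorname{dist}(c,\operatorname{supp}\sigma)\ge1$. Otherwise, $|\operatorname{Re}c-c_0|\le|\operatorname{Im}c|$ for some $M$-regular real $c_0$, and then $|y-c_0|\le2|y-c|$ for all real $y$.

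**2.** Let $\omega$ be the harmonic measure of $\Omega\cap\{|c|<3B\}$ at the point $2B$. The upper half of this domain is a Jordan domain whose boundary is rectifiable and contains $A$. In such a domain, harmonic measure and arc length have the same null sets, by the theorem of F. and M. Riesz [GM, Ch. VI]. By monotonicity in the domain, $\omega(A)>0$.

**3.** Let $h_k(c)$ be the harmonic measure of $A_k$ in $\Omega_k=\Omega\cap\{|c|<2\Lambda_k^2\}$. Monotonicity and Harnack's inequality give $h_k\ge\omega(A_k)/C$ on the circle $|c|=2B$. Comparing $h_k$ with $\log(2\Lambda_k^2/|c|)$ in the annulus $2B<|c|<2\Lambda_k^2$, we obtain
$$h_k(c)\ge\frac{\omega(A_k)}{C\ell_k},\qquad|c|=\Lambda_k^2.$$

**4.** We have $R(c)=\ell_k/\tau+O(1)$ on $\partial\Omega$, and $R(c)=-\ell_k/\tau+O(1)$ for $|c|=2\Lambda_k^2$. So Proposition 3.3 gives $u_{\Lambda_k}\le CE_k$ on $\partial\Omega_k$. The function $u_{\Lambda_k}$ is subharmonic in $\Omega_k$ and upper semicontinuous on its closure. Hence
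$$u_{\Lambda_k}\le CE_k-T_kh_k\quad\text{in }\Omega_k.$$
At the point given by Lemma 4.1, this yields $\omega(A_k)\le C\ell_kE_k/T_k$. By the Borel–Cantelli lemma, $\omega(A)=0$, which contradicts step 2. ∎

### 4.3. Counting the multipliers

We now prove Theorem 1.2. Under its hypothesis, every large $\Lambda$ belongs to a scale: take $q=q_n$ with $q_n^3\le\Lambda<q_{n+1}^3$. For any scale, $q\ge(\ell/3)^4$, and so $E\le C\Lambda\ell^{-3}$.

Fix a rational $\eta\in(0,1)$. Put $\Lambda_k=e^{\eta k}$, $T_k=\eta^2\Lambda_k$ and $R_k=(\eta k-L(c))/\tau$. The series $\sum\ell_kE_k/T_k$ converges. By Propositions 3.3 and 4.2, for almost every $c$ and all large $k$,
$$\big|J(R_k,c)-e^{\eta k}/\pi\big|\le\eta^2e^{\eta k}.$$

The function $D$ is holomorphic in $\mu=e^{-\lambda}\ne0$. By Jensen's formula for an annulus and Lemma 2.1, $J$ is convex in $R$, and its right derivative is $N(R)+O(1)$ for $R>0$. On $[R_k,R_{k+1})$, this derivative lies between the difference quotients of $J$ over the two neighbouring intervals. Therefore, for large $R$,
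$$N(R)=\frac\tau\pi\,e^{L(c)+\tau R}\,(1+O(\eta)),$$
with an absolute constant in $O(\eta)$. Letting $\eta\to0$ completes the proof. ∎

## 5. Small solutions and completeness

In this section, $c$ is real and $M$-regular, and constants may depend on $c$ and on the solution considered. We first show that a nontrivial solution cannot decay too fast, and then derive Theorem 1.1.

### 5.1. A lower bound for solutions

The next lemma uses generalized divided differences, as in the theory of Chebyshev systems [KS].

**Lemma 5.1.** *On a closed interval of length $\delta$, let $x_0\ge1$ be continuous, and let $x_1,\dots,x_n$ be real and absolutely continuous. Assume that $x_j'=\beta_jx_{j-1}$, where $0<m_j\le\beta_j\le M_j$ almost everywhere. Then*
$$\max|x_n|\ge\Big(\frac\delta{2n}\Big)^n\prod_{j=1}^n m_j\Big(\frac{m_j}{M_j}\Big)^{j-1}.$$

*Proof.* Put $v_{j,0}=1$, and let $v_{j,i}$ be a primitive of $\beta_jv_{j-1,i-1}$ for $1\le i<j$. For $t_0<\dots<t_j$, let $A_j(t_0,\dots,t_j)$ be the determinant whose rows are the values of $v_{j,0},\dots,v_{j,j-1},x_j$ at these points. Let $B_j$ be the analogous determinant of $v_{j,0},\dots,v_{j,j-1}$ at $j$ points. Thus $A_0=x_0$ and $B_1=1$.

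Subtracting consecutive rows, we find
$$A_j(t_0,\dots,t_j)=\int_{t_0}^{t_1}ds_1\cdots\int_{t_{j-1}}^{t_j}ds_j\ A_{j-1}(s_1,\dots,s_j)\prod_{i=1}^j\beta_j(s_i).$$
The same formula with $j-1$ integrations relates $B_j$ to $B_{j-1}$. Without the weights, the displayed integration takes the Vandermonde determinant $V(s_1,\dots,s_j)$ to $V(t_0,\dots,t_j)/j!$. Hence
$$A_n\ge\frac{\prod m_j^j}{1!\cdots n!}\,V,\qquad 0\le B_n\le\frac{\prod M_j^{j-1}}{1!\cdots(n-1)!}\,V.$$

Take points $t_0,\dots,t_n$ with equal spacing $h=\delta/n$. Deleting $t_i$ divides $V$ by $h^n\,i!\,(n-i)!$. Expanding $A_n$ along its last column, we get
$$\prod m_j^j\le\max|x_n|\cdot h^{-n}\sum_{i=0}^n\binom ni\cdot\prod M_j^{j-1}.\qquad∎$$

**Lemma 5.2.** *Every nontrivial solution $x$ satisfies $\sup_{t\ge n\tau}|x(t)|\ge n^{-2.1n}$ for all large $n$.*

*Proof.* We may assume that $x$ is real. Since $\beta\ne0$ almost everywhere, $x$ does not vanish identically on $[0,\infty)$. After multiplication by a constant, $x\ge1$ on an interval $I\subset(0,\infty)$.

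Put $\delta=n^{-1.05}$ and $I_t=[t,t+\delta]$. Define the periodic functions
$$W_1(t)=|df_\delta|(I_t)+|d\theta|(I_t)+\frac1\delta\big|\{s\in I_t:|\beta(s)|\le3\delta\}\big|,\qquad W_2(t)=\frac1\delta\int_{I_t}\log^+\frac1{|\beta|}.$$
By (3.1) and regularity, $\int_0^1W_1\le C\delta\log n=o(1/n)$ and $\int_0^1W_2\le C$. Chebyshev's inequality gives a point $t$ in the left half of $I$ such that
$$\sum_{j=1}^nW_1(t+j\tau)<1,\qquad\sum_{j=1}^nW_2(t+j\tau)\le Cn.$$

Consider the interval $I_t+j\tau$, where $1\le j\le n$. The function $\theta$ has no jump on it, so $\beta$ has constant sign there. The oscillation of $f_\delta$ on it is less than $1$, and $|\beta|>3\delta$ on a subset of positive measure. So $f_\delta=\log|\beta|$ almost everywhere on this interval.

Let $m_j$ and $M_j$ be the essential infimum and supremum of $|\beta|$ on $I_t+j\tau$. The two inequalities above give
$$\sum\log(M_j/m_j)\le1,\qquad\prod m_j\ge e^{-Cn}.$$
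Apply Lemma 5.1 on $I_t$ to the functions $x_j=\pm x(\cdot+j\tau)$, with suitable signs. It gives $\max|x_n|\ge e^{-Cn}n^{-2.05n}$. ∎

### 5.2. Absence of small solutions

Use the scales with $\Lambda=q^3$, for which $E=q\ell^5$. The numbers $q_n$ grow at least geometrically. So, by Proposition 4.2, for almost every $c$,
$$u_{q^3}(c)\ge-\tfrac12q^{4/3}\quad\text{for all large denominators }q.\tag{5.1}$$
Fix an $M$-regular $c$ with this property, and suppose that $x$ is a nontrivial small solution.

**1.** Let $y=\chi x$, where $\chi$ is smooth, $\chi=0$ for $t\le0$, and $\chi=1$ for $t\ge1$. The function $f=y'-\beta\,y(\cdot-\tau)$ is bounded and supported in $[0,1+\tau]$. Since $x$ is small,
$$Y(\mu)=\sum_{k\ge0}\mu^k\,y(\cdot+k)$$
is an entire function with values in $L^2(0,1)$.

Let $R=R(c)$, so that $\tau R=3\log q+O(1)$. For $\operatorname{Re}\lambda=-R$, put
$$p(t)=\sum_{k\in\mathbb Z}e^{-\lambda(t+k)}y(t+k).$$
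On $[0,1]$ we have $p=e^{-\lambda t}Y(e^{-\lambda})$, and so $\|p\|\ge\|Y(e^{-\lambda})\|$. Moreover,
$$H(\lambda)p=\sum_{k}e^{-\lambda(t+k)}f(t+k),\qquad\|H(\lambda)p\|\le\Lambda^C.$$
Apply Proposition 3.3 to $\Lambda^{-C}p$, take logarithms, and average over $\operatorname{Im}\lambda$. This gives
$$u_\Lambda(c)+m\le CE,\qquad m=\frac1{2\pi}\int_0^{2\pi}\log^+\|Y(e^{R+i\xi})\|\,d\xi.$$
By (5.1), $m\le q^{4/3}$ for large $q$.

**2.** The function $\log^+\|Y\|$ is subharmonic and nonnegative. By the Poisson inequality, it is at most $3m$ on the circle $|\mu|=e^R/2$. Cauchy's estimates then give
$$\|y\|_{L^2(k,k+1)}\le e^{3m}(2e^{-R})^k.$$
Since $x(t)=-\int_t^\infty\beta(s)x(s-\tau)\,ds$, it follows that
$$|x(t)|\le Ce^{3m}(2e^{-R})^{t-\tau-1},\qquad t\ge\tau+1.$$
Take $n=\lceil q^{4/3}\rceil$. We obtain
$$\sup_{t\ge n\tau}|x(t)|\le e^{Cn}q^{-3n}\le e^{C'n}n^{-9n/4}.$$
For large $q$, this contradicts Lemma 5.2. The first statement of Theorem 1.1 is proved.

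### 5.3. Completeness

By the statement just proved, for almost every $c$ the equation with the coefficient $\beta(-t)$ has no nontrivial small solutions. Fix such a $c$. Let $\eta$ be a complex measure on $[-\tau,0]$ that annihilates all Floquet solutions of (1.1). By the Hahn–Banach theorem, it suffices to show that $\eta=0$.

The measure $\eta$ annihilates the range of the Riesz projection of every multiplier. Therefore $\|\eta\circ U^n\|^{1/n}\to0$.

Let $X(t,s)$ be the fundamental solution of (1.1): it vanishes for $t<s$, equals $1$ at $t=s$, and satisfies (1.1) for $t>s$. Put
$$y(s)=\int_{[-\tau,0]}X(t,s)\,d\eta(t),\qquad s\le0.$$
For $s\le-\tau$, let $n\ge0$ be the integer with $s+\tau\le-n<s+\tau+1$. The function $X(\cdot-n,s)$ is continuous on $[-\tau,0]$ and is bounded uniformly in $s$. The operator $U^n$ takes it to $X(\cdot,s)$. So $y(s)$ decays faster than every exponential as $s\to-\infty$.

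The adjoint equation for $X$ reads $X(t,s)=1+\int_s^tX(t,r+\tau)\beta(r+\tau)\,dr$ for $s\le t$. Integrating it against $\eta$, we get
$$y(s)=\eta([-\tau,0])+\int_s^{-\tau}\beta(r+\tau)\,y(r+\tau)\,dr,\qquad s\le-\tau.$$
Thus $w(t)=y(-\tau-t)$ is a small solution of $w'(t)=\beta(-t)w(t-\tau)$, and hence $y=0$ almost everywhere. In particular, $\eta([-\tau,0])=0$. For $-\tau\le s\le0$ we have $y(s)=\eta([s,0])$. Consequently $\eta=0$, and Theorem 1.1 is proved. ∎

## 6. Equations with a single multiplier

We prove Theorem 1.3 by starting from $\beta=0$ and changing the coefficient on short intervals without changing the multipliers. Let $\mathcal S(\beta)$ be the space of solutions of (1.1) on the whole real line.

### 6.1. An isospectral transformation

**Lemma 6.1.** *Let a real $\beta\in C^\infty(\mathbb T)$ vanish on an arc $Z$. Let $I=[a,a']$ be an arc such that, modulo $1$ and for some $k,m\ge1$,*
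$$I-k\tau\subset Z,\qquad I+m\tau\subset Z,\qquad I\cap(I+j\tau)=\emptyset\quad\text{for }1\le j\le\max(k,m).$$
*Then there is a real $h\in C^\infty(\mathbb T)$, supported in $I$ and having finitely many zeros in $I$, with the following property. For every real $\varepsilon$, there is a linear bijection $\mathcal S(\beta)\to\mathcal S(\beta+\varepsilon h)$ commuting with the translation by $1$.*

*Proof.* **1.** Let $h$ be any smooth function supported in $I$, and let $x\in\mathcal S(\beta+h)$. For $n\in\mathbb Z$, consider on $I$ the functions $x_j(t)=x(t+n-j\tau)$. They satisfy
$$x_k'=0,\qquad x_j'=\beta(t-j\tau)\,x_{j+1}\quad(1\le j<k).$$
Hence $f_n:=x(\cdot+n-\tau)|_I$ lies in a finite-dimensional space $\mathcal F$. This space is spanned by real functions and does not depend on $h$, $x$ or $n$.

**2.** For $f\in\mathcal F$ and $t\in I$, put
$$y_0[f](t)=\int_a^th\,f\,ds,\qquad y_j[f](t)=\int_a^t\beta(s+j\tau)\,y_{j-1}[f](s)\,ds\quad(1\le j<m).$$
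We require that $y_j[f](a')=0$ for all $f\in\mathcal F$ and $0\le j<m$. These are finitely many real homogeneous linear conditions on $h$. We satisfy them by taking $h=\chi P$, where $\chi$ is a smooth function positive exactly on $(a,a')$, and $P$ is a suitable nonzero real polynomial. Every multiple of $h$ satisfies the conditions too, so it suffices to treat $\varepsilon=1$.

**3.** Extend the functions $y_j[f]$ by zero to $\mathbb R$. For $x$ in $\mathcal S(\beta)$ or in $\mathcal S(\beta+h)$, put
$$(Qx)(t)=\sum_{n\in\mathbb Z}\ \sum_{j=0}^{m-1}y_j[f_n](t-n-j\tau).$$
Since $\beta=0$ on $I+m\tau$,
$$(Qx)'(t)=h(t)\,x(t-\tau)+\beta(t)\,(Qx)(t-\tau).$$
By the disjointness assumption, $(Qx)(t-\tau)=0$ for $t\in I+\mathbb Z$.

It follows that $x\mapsto x+Qx$ maps $\mathcal S(\beta)$ into $\mathcal S(\beta+h)$, and that $x\mapsto x-Qx$ maps $\mathcal S(\beta+h)$ into $\mathcal S(\beta)$. Neither map changes the functions $f_n$, so the maps are inverse to each other. Both commute with the translation by $1$. ∎

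### 6.2. Construction of the coefficient

Start with $\beta=0$. At stage $s=0,1,\dots$, put $Z=[1-2^{-s-1},1]$. The coefficient constructed so far vanishes on $Z$. Since $\tau$ is irrational, there is a number $K$ such that every point of $\mathbb T$ visits the middle third of $Z$ after between $1$ and $K$ steps of the rotation by $\tau$, and likewise for $-\tau$.

Divide $[1-2^{-s},\,1-2^{-s-1}]$ into finitely many intervals, each shorter than $|Z|/3$ and than $\min_{1\le j\le K}\operatorname{dist}(j\tau,\mathbb Z)$. Apply Lemma 6.1 to these intervals one after another. At each application, choose $\varepsilon\ne0$ so small that the $i$-th function added in the whole process has $C^i$-norm at most $2^{-i}$.

The resulting coefficients $\beta_i$ converge to a smooth function $\beta$. Its zeros in $\mathbb T$ accumulate only at $0$.

The space $\mathcal S(0)$ consists of the constants. So each $\mathcal S(\beta_i)$ is spanned by one periodic function. Hence the corresponding monodromy operator $U_i$ has the single multiplier $1$, and this multiplier is simple.

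The operators $U_i$ converge in norm to $U$. So do their Riesz projections for a small circle around any nonzero point. Thus $1$ is the only multiplier of $U$, and it is simple.

On the kernel of its Riesz projection, $U$ has spectral radius zero, so all solutions with initial data in this hyperplane are small. Any other solution differs from a small one by a nonzero periodic solution. Theorem 1.3 is proved. ∎
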